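# A one-page proof that the Takagi function has 3/2 local level sets on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Maddock proved that a level set of the Takagi function at a uniformly random height contains on average 3/2 local level sets. We give a self-contained proof in about a page. It rests on a crude upper bound for the oscillation of the function on a dyadic interval, which turns out to be exactly additive under bisection. The same bound is the Takagi singular measure of the interval, and this also gives a short proof of their theorem on the Takagi singular function.

## 1. The theorem and its earlier proofs

Let $\phi(x)=\operatorname{dist}(x,\mathbb Z)$. The Takagi function [8] is the continuous function
$$
\tau(x)=\sum_{k\ge0}2^{-k}\phi(2^kx),\qquad 0\le x\le1. \tag{1}
$$
As in [7], a point $x$ comes with a binary expansion $0.b_1b_2\ldots$, and the two expansions of a dyadic rational are treated separately. The *walk* of $x$ is
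$$
D_n(x)=\sum_{j=1}^n(-1)^{b_j},\qquad n\ge 0.
$$
The zeros of the walk cut the expansion into blocks, the last of which may be infinite. The *local level set* of $x$ consists of the expansions obtained by complementing all digits in any collection of blocks. The walk has constant sign inside a block, and complementing the block reverses that sign. So the local level set of $x$ is
$$
\{x' : |D_n(x')|=|D_n(x)|\text{ for all }n\}. \tag{2}
$$
Let $N(y)\in\{0,1,2,\ldots,\infty\}$ be the number of local level sets contained in the level set $\{x:\tau(x)=y\}$.

**Theorem 1** (Lagarias–Maddock [7, Theorems 1.6 and 6.3]). *The range of $\tau$ is $[0,\frac23]$, the function $N$ is Borel measurable, and*
$$
\int_0^{2/3}N(y)\,dy=1 .
$$
*Hence $N(y)$ is finite for almost every $y$, and its mean for $y$ uniform in $[0,\frac23]$ is $\frac32$.*

### Earlier proofs

I know of three approaches.

1. **Lagarias and Maddock** [7] determine the gaps in the set of left endpoints of local level sets and prove that $\tau(x)+x$ is monotone on that set. They then build a "flattened" Takagi function of bounded variation, apply the coarea formula, and identify the perimeters of its superlevel sets with $2N(y)$.

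2. **Allaart** [1, Theorem 3.11] gives a more elementary proof. He decomposes the graph into "truncated humps" and proves that the left half of each projects bijectively onto an interval. He discards the infinite local level sets by reproving Buczolich's theorem [5] that almost every level set is finite. He then sums a series of Catalan numbers.

3. **Jiang, Ying and Zhang** [6] prove a version for every integer base. They write $N$ as an increasing limit of finite counts and apply monotone convergence. To evaluate the limit in base 2, they pose the same problem for all the tilted functions $\tau(x)+sx$, $s\in\mathbb Z$. Self-affinity gives a recursion coupling these problems, and an induction gives a priori bounds. They solve the resulting infinite linear system and fix its free constant by letting $s\to\infty$.

### What is new

Step 1 below is Banach's argument for his indicatrix theorem [3], and it was already applied to this problem in [6]. The new part is the direct evaluation of the limit in Steps 2 and 3. The $n$-th finite count $N_n$ satisfies
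$$
1-p_n\le\int N_n\le 1,
$$
where $p_n$ is the probability that simple random walk avoids $-1$ for $n$ steps.

This one inequality gives both finiteness and the exact constant. It replaces the tilted family, the recursion, the a priori bounds and the linear system of [6]. The proof needs no self-affinity, monotonicity theorem, coarea formula, Catalan numbers or finiteness of level sets. No levels have to be set aside as exceptional.

The remaining ingredients are classical, and their proofs are included. Formula (3) rearranges Takagi's original formula; related forms appear in [1, 6, 7]. The quantity $D_n+1$ is the usual gambler's-ruin martingale.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 deduce the other theorems stated in the introduction of [7].

## 2. Proof of Theorem 1

**Step 0: $\tau$ is constant on local level sets and has range $[0,\frac23]$.**
The number $\phi(2^{i-1}x)$ equals $0.b_ib_{i+1}\ldots$ if $b_i=0$, and the digitwise complement of this if $b_i=1$. So the term $k=i-1$ of (1) is the sum of $2^{-j}$ over all $j>i$ with $b_j\ne b_i$. Write $2^{-j}=\sum_{n\ge j}2^{-n-1}$. The number of pairs $i<j\le n$ with $b_i\ne b_j$ is the number of zeros times the number of ones among $b_1,\dots,b_n$, which is $(n^2-D_n^2)/4$. Therefore
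$$
\tau(x)=\sum_{n\ge1}\frac{n^2-D_n(x)^2}{2^{n+3}} . \tag{3}
$$
Thus $\tau$ is constant on each set (2). It is largest when every $|D_n|$ is as small as parity allows. This happens at $0.0101\ldots=\frac13$, where (1) gives $\tau=\frac23$. Since $\tau$ is continuous and $\tau\ge0=\tau(0)$, its range is $[0,\frac23]$.

**Step 1: count prefixes.**
Call a finite or infinite binary word *admissible* if its walk is never negative. Let $W_n$ be the set of admissible words of length $n$. For a word $w$ of length $n$, let $D(w)$ be the final value of its walk. Let $I_w$ be the closed interval, of length $2^{-n}$, of numbers having an expansion that begins with $w$.

The local level set of $x$ contains exactly one admissible expansion, the one with walk $|D_n(x)|$. So $N(y)$ is the number of admissible expansions at which $\tau=y$. Let $N_n(y)$ be the number of distinct prefixes of length $n$ of these expansions. Then $N_n(y)\uparrow N(y)$, because finitely many distinct expansions have distinct prefixes once $n$ is large.

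A word $w\in W_n$ is such a prefix if and only if $y\in\tau(I_w)$. Indeed, if $x$ begins with $w$, then so does the admissible expansion in its local level set. Hence
$$
N_n=\sum_{w\in W_n}\mathbf 1_{\tau(I_w)} .
$$
Each $\tau(I_w)$ is a compact interval, so $N$ is Borel measurable. Writing $|\cdot|$ for length, monotone convergence gives
$$
\int_0^{2/3} N(y)\,dy=\lim_{n\to\infty}\sum_{w\in W_n}|\tau(I_w)| . \tag{4}
$$

**Step 2: estimate each length.**
Let $w=b_1\ldots b_n\in W_n$. For $k<n$, the term of index $k$ in (1) is linear on $I_w$ with slope $(-1)^{b_{k+1}}$. These terms therefore add up to a linear function of slope $D(w)\ge 0$. The sum of the remaining terms lies in $[0,2^{-n}]$ and vanishes at both endpoints of $I_w$. So the increment of $\tau$ across $I_w$ is $D(w)2^{-n}$, and
$$
m(w)-2^{-n}\le|\tau(I_w)|\le m(w),\qquad\text{where}\quad m(w):=\frac{D(w)+1}{2^n}. \tag{5}
$$

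**Step 3: add up.**
Define $m$ by the same formula for all finite words. Since $D(w0)=D(w)+1$ and $D(w1)=D(w)-1$,
$$
m(w0)+m(w1)=m(w). \tag{6}
$$
If a one-letter extension of an admissible word is not admissible, it has $D=-1$ and hence $m=0$. So $\sum_{w\in W_n}m(w)$ does not depend on $n$, and it equals $1$ for $n=0$. Summing (5) gives
$$
1-p_n\le\sum_{w\in W_n}|\tau(I_w)|\le1,\qquad p_n:=\frac{\#W_n}{2^n}. \tag{7}
$$

Here $p_n$ is the probability that simple random walk started at $0$ avoids $-1$ for $n$ steps. Let $q$ be the probability that it ever reaches $-1$. To do so, it either steps down at once, or steps up and then descends one unit twice. Thus $q=\frac12+\frac12q^2$, so $q=1$ and $p_n\to0$. Theorem 1 follows from (4) and (7). $\qquad\blacksquare$

## 3. The Takagi singular function

Let $\Omega\subset[0,1]$ be the set of numbers having an admissible expansion. This is the set $\Omega^L$ of [7]. There, the next theorem is a step towards Theorem 1. Here it is a second consequence of (6).

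**Theorem 2** ([7, Theorem 1.5]). *The function $g(x)=\tau(x)+x$ is nondecreasing on $\Omega$. The function*
$$
\tau^S(x)=\sup\{g(t):t\in\Omega,\ t\le x\}
$$
*is continuous and nondecreasing on $[0,1]$, satisfies $\tau^S(0)=0$ and $\tau^S(1)=1$, and has derivative zero almost everywhere. The closure of its set of points of increase is $\Omega$.*

*Proof.* Choose digits at random, starting from the empty word and passing from $w$ to $wb$ with probability $m(wb)/m(w)$. By Step 3 this produces an admissible expansion, which begins with a given admissible word $w$ with probability $m(w)$. (This is the classical random walk conditioned to stay nonnegative; see [4].) Let $\mu$ be the law of the resulting number, and put $F(x)=\mu([0,x])$.

Since $m(w)\le(n+1)2^{-n}$ on $W_n$, the measure $\mu$ has no atoms. So $F$ is continuous and nondecreasing, $F(0)=0$, $F(1)=1$, and the increment of $F$ across $I_w$ is $m(w)$ for every admissible $w$. By Step 2, the increment of $g$ across $I_w$ is also $m(w)$.

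Let $x=0.b_1b_2\ldots$ be admissible. The words $b_1\ldots b_{n-1}0$, taken over those $n$ with $b_n=1$, are admissible, and their intervals lie end to end from $0$ to $x$. Adding the increments and using continuity gives $F(x)=g(x)$. In particular, $g$ is nondecreasing on $\Omega$.

The set $\Omega$ is compact, being a continuous image of a closed subset of $\{0,1\}^{\mathbb N}$. It carries $\mu$, and every neighbourhood of a point of $\Omega$ contains an interval $I_w$ of positive mass. Hence $\operatorname{supp}\mu=\Omega$, and for every $x\in[0,1]$,
$$
F(x)=F\big(\max(\Omega\cap[0,x])\big)=\tau^S(x).
$$
The Lebesgue measure of $\Omega$ is at most $p_n$ for every $n$, so it is zero. Since $F$ is locally constant off $\Omega$, we have $F'=0$ almost everywhere.

Finally, all points of increase of $F$ lie in $\operatorname{supp}\mu$. Every point of $\operatorname{supp}\mu$ is a point of increase from both sides, apart from the countably many endpoints of complementary intervals. As $\mu$ has no atoms, removing countably many points from its support leaves a dense subset. $\qquad\blacksquare$

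## 4. The remaining theorems

For completeness we prove the other results in the introduction of [7]. These arguments follow the ideas of the originals, and no novelty is claimed for them.

**Theorem 3** ([7, Theorems 1.3, 1.4 and 1.7]).

(a) *Local level sets are closed, and they partition each level set.*

(b) *For almost every $x$, the local level set of $x$ is a Cantor set of Hausdorff dimension $0$.*

(c) *The dyadic rationals $y$ with $N(y)=\infty$ are dense in $[0,\frac23]$.*

*Proof.* (a) The sets (2) are equivalence classes, and $\tau$ is constant on each by (3). Each is closed in $\{0,1\}^{\mathbb N}$, so its image in $[0,1]$ is compact.

(b) For uniform $x$, the sequence $D_n(x)$ is a simple random walk. Since $q=1$, symmetry shows that it almost surely returns to $0$, and hence does so infinitely often. There are then infinitely many blocks, and no expansion in the local level set is eventually constant. Choosing which blocks to complement therefore gives a continuous bijection from $\{0,1\}^{\mathbb N}$ onto the local level set, viewed in $[0,1]$. So it is a Cantor set.

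Let $z_n=\#\{0\le j<n:D_j=0\}$. The local level set is covered by $2^{z_n}$ intervals of length $2^{-n}$. Given the first $j$ digits, the expected value of $|D_{j+1}|-|D_j|$ is $1$ if $D_j=0$ and is $0$ otherwise. Hence
$$
\mathbb E z_n=\mathbb E|D_n|\le(\mathbb E D_n^2)^{1/2}=\sqrt n .
$$
Thus $\sum_k2^{-k}z_{2^k}$ has finite expectation, and almost surely $z_n/n\to0$ along $n=2^k$. Along this sequence $2^{z_n}2^{-\delta n}\to0$ for every $\delta>0$, so the Hausdorff dimension is $0$.

(c) By Step 1, the intervals $\tau(I_w)$, $w\in W_n$, cover $[0,\frac23]$. By (5), their lengths are at most $(n+1)2^{-n}$. So it suffices to find a suitable $y$ in $\tau(I_w)$ for each admissible $w$.

Extend $w$ to an admissible word $v$ with $D(v)=1$, and put $u_k=v(01)^k1$ for $k\ge0$. Each $u_k$ is admissible with $D(u_k)=0$. By Step 2, $\tau$ takes equal values at the two endpoints of $I_{u_k}$. The right endpoint of $I_{u_{k+1}}$ is the left endpoint of $I_{u_k}$. Hence $\tau$ takes a single value $y\in\tau(I_w)$ at the infinitely many distinct admissible expansions $0.u_k000\ldots$, and $N(y)=\infty$. This $y$ is dyadic, because at a dyadic point the series (1) is a finite sum of dyadic rationals. $\qquad\blacksquare$

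## 5. Two remarks

**An error bound.** Theorem 1 and (7) give $\int(N-N_n)\le p_n$. Since $N-N_n$ is almost everywhere a nonnegative integer, the step function $N_n$ agrees with $N$ outside a set of Lebesgue measure at most $p_n$.

**Signed Takagi functions.** Steps 1–3 use no self-affinity, so they also apply to $f(x)=\sum_k r_k2^{-k}\phi(2^kx)$ with arbitrary signs $r_k=\pm1$. Define local level sets by (2), using the walk $D_n=\sum_{j\le n}r_{j-1}(-1)^{b_j}$. Allaart [2, Lemma 2.2] showed that $f$ is constant on each of them, and this replaces Step 0. In Step 2 the tail of the series still has oscillation at most $2^{-n}$ and vanishes at the endpoints of $I_w$. In Step 3 the two extensions of $w$ still have walk values $D(w)\pm1$. Hence $\int_{\mathbb R}N=1$ for every choice of signs, and the mean number of local level sets is $1/(\max f-\min f)$. This mean was computed in [2, Theorem 5.2] using humps.
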